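# A one-functional proof of blow-up for the Hou–Luo model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Choi, Hou, Kiselev, Luo, Šverák and Yao that the Hou–Luo model blows up in finite time from smooth data, both on the line and on the circle. On the line, the functional

$$\Phi(t)=\frac{4}{\pi^2}\iint_{0<x<y}\frac{\theta_x(x,t)}{x}\,\frac{\omega(y,t)}{y}\,dx\,dy$$

satisfies $\Phi'\ge\frac12\Phi^{4/3}$. With $\cot x$ in place of $1/x$, the same computation covers the circle. The sign-definite quadratic form at the heart of the original proof is not needed.

## 1. Introduction

### The model and the theorem

The Hou–Luo model [8] for the boundary dynamics of the axisymmetric Euler equations is

$$\omega_t+u\omega_x=\theta_x,\qquad \theta_t+u\theta_x=0,\qquad u_x=H\omega, \tag{1}$$

where $H$ is the Hilbert transform. The domain $D$ is the line or a circle. The scaling
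$$(\omega,u,\theta)(x,t)\mapsto(\omega,\lambda^{-1}u,\lambda^{-1}\theta)(\lambda x,t)$$
lets us take the circle to have length $\pi$. We treat the two domains together, using the following notation.

| $D$ | $\ell$ | $s(x)$ | $z(x)$ |
|---|---|---|---|
| $\mathbb R$ | $\infty$ | $x$ | $x$ |
| $\mathbb R/\pi\mathbb Z$ | $\pi/2$ | $\sin x$ | $\tan x$ |

As in [2], the velocity is

$$u(x)=\frac1\pi\int_D\log|s(x-y)|\,\omega(y)\,dy. \tag{2}$$

Any other choice of the additive constant in $u$ only translates the solution in $x$ by a time-dependent amount.

A *smooth solution* on $[0,T)$ is a solution with $\omega,\theta\in C^\infty(D\times[0,T))$. On the line we also require the supports of $\omega$ and $\theta_x$ to stay bounded on compact time intervals. For compactly supported data this is automatic in the usual Sobolev classes, because the supports move with the flow.

**Theorem.** *Let $\omega_0$ and $\theta_0'$ be smooth, odd, and nonnegative on $(0,\ell)$. If $D=\mathbb R$, let them be compactly supported. Suppose that $\theta_0$ is not constant, so that*

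$$B_0:=\frac2\pi\int_0^\ell\frac{\theta_0'(x)}{z(x)}\,dx>0 .$$

*If (1) has a smooth solution on $[0,T)$ with these data, then $T\le 8/\sqrt{B_0}$. In particular, there is no global smooth solution.*

On the circle one can take $\omega_0=0$ and $\theta_0=\sin^2x$, which gives $B_0=1$ and $T\le8$. On the line one can take $\omega_0=0$ and $\theta_0=-\varphi$, where $\varphi\in C_c^\infty$ is even, nonzero, and nonincreasing on $(0,\infty)$. The Theorem therefore contains both cases of the main theorem of [2], and it covers the whole class of data treated there.

### Previous proofs

Blow-up for (1) was proved by Choi, Hou, Kiselev, Luo, Šverák and Yao [2]. They derive coupled differential inequalities for the two functionals $\int\theta/z$ and $\int\theta\omega/z$. Their central step is the sign condition

$$\int_a^\ell\omega\,(u/z)_x\,dx\ge0\qquad(0\le a<\ell). \tag{3}$$

To prove it, they establish monotonicity properties of a logarithmic kernel, differentiate that kernel, and estimate the symmetrized derivative. The line and the circle are handled separately. Do, Kiselev and Xu [5] extended this scheme to other kernels, and gave another route to the kernel estimate behind (3).

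The other proofs that I know give finer information and are much longer. Chen, Hou and Huang [1] proved asymptotically self-similar blow-up with computer assistance. Huang, Qin, Wang and Wei [7] constructed an exact self-similar profile by a fixed-point argument. Huang and Li [6] recently deduced blow-up from compactly supported data by a stability analysis of that profile. Shi [9] has a short Riccati argument, but for the different, local law $u=-c\omega$. To my knowledge, [2] has remained the simplest proof for (1).

### What is new

The contribution of this note is the proof, which is simpler than that of [2] in three ways.

1. It uses one new functional, which satisfies a first-order differential inequality. This inequality integrates at once to an explicit, scale-invariant bound on the lifespan.
2. It does not use (3) or the kernel analysis behind it. We allow the nonlocal term to have the wrong sign, because the functional absorbs it with a factor of two to spare. The estimates on the Biot–Savart law reduce to
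$$\log\frac{1+r}{1-r}\ge2r\quad(0\le r<1),\qquad\qquad \frac{q}{p-q}+\frac{p}{q-p}=-1.$$
3. One computation covers both domains.

Several ingredients are borrowed. Choi, Kiselev and Yao [3] followed the tail integral $A$, defined below, along trajectories of a model in which $u=-xA$ exactly. Part (a) of the Lemma is the velocity bound of [2]. Part (b) is a truncated form of the classical identity $2H(\omega H\omega)=(H\omega)^2-\omega^2$ at $x=0$, familiar from Constantin, Lax and Majda [4]. Splitting and symmetrizing a double integral is also used in [2], for a different kernel. Everything we need from these sources is proved below.

## 2. Proof of the Theorem

Fix a smooth solution on $[0,T)$.

### Step 0. Symmetry, signs and notation

The reflection $(\omega,u,\theta)(x)\mapsto(-\omega,-u,\theta)(-x)$ preserves the equations and the data. By uniqueness (see the Appendix), $\omega$, $\theta_x$ and $u$ remain odd. Hence they vanish at $0$, and on the circle also at $\ell$. In particular, the flow of $u$ preserves $(0,\ell)$.

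Write $D_t=\partial_t+u\partial_x$. Since $D_t\theta_x=-u_x\theta_x$ and $D_t\omega=\theta_x$, both $\theta_x$ and $\omega$ remain nonnegative on $(0,\ell)$. On this interval define

$$f=\frac{2}{\pi}\frac{\theta_x}{z},\qquad g=\frac2\pi\frac{\omega}{z},\qquad V=-\frac{z'}{z}\,u,\qquad A(x)=\int_x^\ell g(y)\,dy .$$

Then $f,g,A\ge0$. By oddness, all four functions are smooth up to the finite endpoints of the interval. On the line, $f$, $g$ and $A$ vanish for large $x$. Multiplying the equations for $\theta_x$ and $\omega$ by $2/(\pi z)$ gives

$$f_t+(uf)_x=Vf,\qquad g_t+(ug)_x=f+u_xg+Vg. \tag{4}$$

### Step 1. Two bounds on the velocity

**Lemma.** *For every $a\in(0,\ell)$,*

$$\text{(a)}\quad V(a)\ge A(a),\qquad\qquad\text{(b)}\quad\int_a^\ell u_x\,g\,dx\ge-\tfrac12A(a)^2 .$$

*Proof.* (a) On both domains, $\dfrac{s(x+y)}{s(x-y)}=\dfrac{z(x)+z(y)}{z(x)-z(y)}$. Since $\omega$ is odd, (2) becomes

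$$-u(a)=\frac1\pi\int_0^\ell\log\left|\frac{z(y)+z(a)}{z(y)-z(a)}\right|\omega(y)\,dy .$$

The logarithm is nonnegative. For $y>a$ it equals $\log\frac{1+r}{1-r}\ge2r$, where $r=z(a)/z(y)$. Hence $-u(a)\ge z(a)A(a)$. Since $z'\ge1$, this proves (a).

(b) Using oddness in the same way in $u_x=H\omega$, we get

$$u_x(x)=\frac1\pi\,\mathrm{p.v.}\!\int_0^\ell\left[\frac1{z(x-y)}-\frac1{z(x+y)}\right]\omega(y)\,dy=\mathrm{p.v.}\!\int_0^\ell N(x,y)\,g(y)\,dy, \tag{5}$$

where

$$N(x,y)=\frac{s(y)^2}{s(x)^2-s(y)^2}.$$

On the circle this is the identity $\cot(x-y)-\cot(x+y)=\sin 2y/(\sin^2x-\sin^2y)$. Clearly

$$N(x,y)>0\ \text{ for }y<x,\qquad\qquad N(x,y)+N(y,x)=-1 .$$

Multiply (5) by $g(x)$ and integrate over $a<x<\ell$. The region $y<a$ contributes a nonnegative amount, which we drop. Symmetrizing the rest gives

$$\int_a^\ell u_xg\,dx\ \ge\ \mathrm{p.v.}\!\int_a^\ell\!\!\int_a^\ell N(x,y)\,g(x)g(y)\,dy\,dx\ =\ -\tfrac12A(a)^2 .$$

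To justify the principal values, perform this computation on $\{|x-y|>\varepsilon\}$ and let $\varepsilon\to0$. The part omitted from (5) is $O(\varepsilon)$ uniformly in $x$. Indeed, $\omega$ vanishes at the endpoints, so $\omega\mathbf 1_{(0,\ell)}$ is Lipschitz and $\omega(y)/z(x+y)$ is bounded on $(0,\ell)^2$. ∎

### Step 2. The differential inequality

Integrate the second equation in (4) over $(x,\ell)$. Using (b) and $Vg\ge0$, we obtain

$$D_tA=\int_x^\ell(f+u_xg+Vg)\,dy\ \ge\ \int_x^\ell f\,dy-\tfrac12A^2. \tag{6}$$

Now put

$$\Phi(t)=\int_0^\ell fA\,dx\ \ge0 .$$

By the first equation in (4), $(fA)_t+(ufA)_x=f\,(VA+D_tA)$. The flux $ufA$ vanishes at both ends of the interval. So (a) and (6) give

$$\Phi'\ \ge\ \int_0^\ell f(x)\left(A(x)^2-\tfrac12A(x)^2+\int_x^\ell f\,dy\right)dx\ =\ \frac12\int_0^\ell fA^2\,dx+\frac12\left(\int_0^\ell f\,dx\right)^{2}. \tag{7}$$

Both terms on the right are nonnegative. By the Cauchy–Schwarz inequality,

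$$\Phi^2\le\left(\int_0^\ell fA^2\,dx\right)\left(\int_0^\ell f\,dx\right)\le(2\Phi')\,(2\Phi')^{1/2}.$$

That is,

$$\boxed{\ \Phi'\ge\tfrac12\,\Phi^{4/3}.\ } \tag{8}$$

### Step 3. Conclusion

By (4), $\frac{d}{dt}\int_0^\ell f=\int_0^\ell Vf\ge0$, so $\int_0^\ell f\ge B_0$. Then (7) gives $\Phi(t)\ge B_0^2\,t/2>0$ for $t>0$.

By (8), the positive function $\Phi^{-1/3}$ has derivative at most $-1/6$ on $(0,T)$. Therefore

$$T\le t+6\,\Phi(t)^{-1/3}\qquad\text{for all }t\in(0,T).$$

If $T>2/\sqrt{B_0}$, take $t=2/\sqrt{B_0}$. Then $\Phi(t)\ge B_0^{3/2}$, and so $T\le8/\sqrt{B_0}$. This proves the Theorem. ∎

## 3. Two by-products

Neither of the following is needed for the Theorem.

**The inequality (3).** In (6) we discarded the term $\int Vg$. Keeping it gives a one-line proof of the key inequality of [2]. By the Lemma and $g=-A_x$,

$$\frac2\pi\int_a^\ell\omega\,(u/z)_x\,dx=\int_a^\ell(u_x+V)\,g\,dx\ \ge\ -\tfrac12A(a)^2+\int_a^\ell Ag\,dx=0 .$$

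**Other kernels.** The last computation relies on an exact cancellation between the constants in (a) and (b). In contrast, (7) needs only $1>\frac12$. Our proof therefore survives perturbations of the Biot–Savart law. Results of the following type are due to Do, Kiselev and Xu [5], by a considerably longer argument.

**Proposition.** *Let $k$ be an even function on $D$ such that $k-\frac1\pi\log|s|$ is smooth, and replace the Biot–Savart law by $u=k*\omega$. There is $R>0$ such that data as in the Theorem, with $\omega_0$ and $\theta_0'$ supported in $(-R,R)$, admit no global smooth solution.*

*Proof.* Choose $R<\pi/4$ so small that $k'$ is decreasing on $(0,2R]$ and $\frac34\le\pi rk'(r)\le\frac54$ there. Symmetry and signs persist as in Step 0. On either domain, define $f,g,V,A,\Phi$ with $z(x)=x$ and with $R$ in place of $\ell$.

While $\omega$ is supported in $[-R,R]$, we have for $0<x<R$

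$$-u(x)=\int_0^R\left(\int_{|x-y|}^{x+y}k'(r)\,dr\right)\omega(y)\,dy\ \ge\ \frac3{4\pi}\int_0^R\log\left|\frac{x+y}{x-y}\right|\omega(y)\,dy\ \ge\ \tfrac34\,xA(x).$$

Particles thus move toward the origin, so the supports never leave $(-R,R)$, and $V\ge\frac34A$.

Next, $u_x(x)=\mathrm{p.v.}\int_0^RN(x,y)g(y)\,dy$ with $N(x,y)=\frac{\pi y}2\,[k'(x-y)-k'(x+y)]$. This kernel is nonnegative for $y<x$, and

$$N(x,y)+N(y,x)=-\frac\pi2\big[(x-y)k'(x-y)+(x+y)k'(x+y)\big]\ge-\frac54 .$$

So (b) holds with $\frac58$ in place of $\frac12$. Since $\frac34-\frac58=\frac18$, Step 2 gives
$$\Phi'\ge\frac18\int_0^R fA^2\,dx+\frac12\left(\int_0^R f\,dx\right)^2.$$
Hence $\Phi'(0)>0$ and $\Phi'\ge\frac18\Phi^{4/3}$, which rules out a global solution. ∎

## Appendix. Uniqueness

For completeness we include the standard argument used in Step 0. Take two smooth solutions with the same data, write $\rho_i=\partial_x\theta_i$, and mark differences with a tilde. Then

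$$\tilde\omega_t+u_1\tilde\omega_x=\tilde\rho-\tilde u\,\partial_x\omega_2,\qquad \tilde\rho_t+(u_1\tilde\rho)_x=-(\tilde u\rho_2)_x .$$

On a compact time interval, all the $\omega_i$ and $\rho_i$ are supported in a fixed compact interval $K$; on the circle take $K=D$. The Biot–Savart kernel is locally integrable and $H$ is bounded on $L^2$, so $\|\tilde u\|_{H^1(K)}\le C\|\tilde\omega\|_{L^2}$. Adding a smooth function to the kernel only changes $C$.

Multiply the two equations by $\tilde\omega$ and $\tilde\rho$ respectively, and integrate the transport terms by parts. For $E=\|\tilde\omega\|_{L^2}^2+\|\tilde\rho\|_{L^2}^2$ this gives $E'\le CE$. Since $E(0)=0$, we have $E\equiv0$. Thus $\omega$, $\theta_x$ and $u$ are determined by the data.

## References

[1] J. Chen, T. Y. Hou, D. Huang, *Asymptotically self-similar blowup of the Hou–Luo model for the 3D Euler equations*, Ann. PDE 8 (2022); arXiv:2106.05422.

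[2] K. Choi, T. Y. Hou, A. Kiselev, G. Luo, V. Šverák, Y. Yao, *On the finite-time blowup of a one-dimensional model for the three-dimensional axisymmetric Euler equations*, Comm. Pure Appl. Math. 70 (2017); arXiv:1407.4776.

[3] K. Choi, A. Kiselev, Y. Yao, *Finite time blow up for a 1D model of 2D Boussinesq system*, Comm. Math. Phys. 334 (2015), 1667–1679.

[4] P. Constantin, P. D. Lax, A. Majda, *A simple one-dimensional model for the three-dimensional vorticity equation*, Comm. Pure Appl. Math. 38 (1985), 715–724.

[5] T. Do, A. Kiselev, X. Xu, *Stability of blow up for a 1D model of axisymmetric 3D Euler equation*, arXiv:1604.07118.

[6] D. Huang, X. Li, *Asymptotically self-similar finite-time blowups of the generalized Constantin–Lax–Majda model and the 1D Hou–Luo model*, arXiv:2611.37084.

[7] D. Huang, X. Qin, X. Wang, D. Wei, *Exact self-similar finite-time blowup of the Hou–Luo model with smooth profiles*, arXiv:2308.01528.

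[8] G. Luo, T. Y. Hou, *Potentially singular solutions of the 3D axisymmetric Euler equations*, Proc. Natl. Acad. Sci. USA 111 (2014), 12968–12973.

[9] Y. Shi, *A unified Boussinesq–Euler formulation and finite-time blow-up for a Hou–Luo type boundary-jet system*, arXiv:2605.16322.
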